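# Diffusive wave dynamics among randomly placed sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusive waves are often relayed by discrete sources, and simulations have suggested that randomly placed sources behave much like a lattice. We determine, with proofs, when this is so. For Fisher-like sources on a line it fails at every density: Poisson disorder makes the wave accelerate without bound, with a mean speed over a distance $y$ proportional to $\ln y/\ln\ln y$. Any Hill coefficient above one restores a finite speed, which we calculate in the non-collective limit. For threshold sources in one, two and three dimensions, the disordered and lattice speeds agree up to constant factors at all parameter values. Their ratio tends to one in the collective limit and is set by a constant of first-passage percolation in the opposite limit.

---

Reaction-diffusion equations have described traveling waves in biology since the work of Fisher and of Kolmogorov *et al.* [1,2]. In cell signaling and calcium release, the medium that carries the wave consists of separate cells or channels [3–5]. Dieterle and Amir [6] described how such waves pass from collective propagation to hopping between individual sources, and showed that the crossover depends on dimension. They solved lattice models and studied disorder by simulation and by a nearest-neighbor approximation. They concluded that disorder has a mild effect, and almost none on Fisher waves.

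However, a long random medium contains arbitrarily dense clusters and arbitrarily large voids. Neither a finite simulation nor a nearest-neighbor approximation controls their effect on the asymptotic speed. The approximation of Ref. [6] also does not extend to sources that fill a plane or a volume.

Here, we derive matching upper and lower bounds for the full dynamics. For Fisher waves, rare clusters dominate and there is no finite asymptotic speed, contrary to the nearest-neighbor prediction. For cooperative and threshold sources, we prove that rare regions do not take over. We obtain the non-collective speed for every Hill coefficient above one on a line, and both limiting speeds for threshold sources in all five geometries of Ref. [6].

## Model construction

We use the model of Ref. [6]. Point sources at positions $\mathbf r_j$ emit a signal with diffusion constant $D$:

$$
\frac{\partial c}{\partial t}=D\nabla^2c+a\,f_n(c/C_{\rm th})\sum_j\delta(\mathbf r-\mathbf r_j),\qquad f_n(c)=\frac{c^n}{1+c^n}. \tag{1}
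$$

The sources have density $d^{-N}$ in $N$ dimensions and the signal diffuses in $M$ dimensions, with $(N,M)=(1,1),(1,2),(2,2),(2,3)$ or $(3,3)$. For $M=N+1$ the medium is a half-space, which multiplies the Green's function by $\chi=2$; otherwise $\chi=1$. A point source has infinite self-interaction for $M\ge2$, so there we consider only the step function, $n=\infty$. The dimensionless control parameter is

$$
\phi=ad^{2-M}/DC_{\rm th}. \tag{2}
$$

The collective limit is $\phi\to0$ and the non-collective limit is $\phi\to\infty$.

We start from $c=0$ and let the sources at $x\le0$, called seeds, emit at the full rate $a$. For finite $n$, our bounds apply to any continuous solution of the Green's function form of eq. (1). The arrival time $T(y)$ is the first time at which $c(y,t)=C_{\rm th}$.

For $n=\infty$, source $j$ fires at the time $T_j$ at which the others raise it to threshold. Adding sources or increasing $a$ can only advance these times, and we define the infinite system as the monotone limit of finite ones. The continuum speed $v_c$ obeys $v_cd/D=\sqrt\phi$ for $M=N$ and $v_cd/D=2\phi/\pi$ for $M=N+1$ [5,6]. We call the region within distance $\max(d,D/v_c)$ of the $x$ axis the rod, and let $T(y)$ be the time by which all rod sources with $x\le y$ have fired.

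In both cases we define

$$
v_-=\liminf_{y\to\infty}\frac{y}{T(y)},\qquad v_+=\limsup_{y\to\infty}\frac{y}{T(y)}. \tag{3}
$$

We write $v\simeq V$ if, for every $\epsilon>0$ and every $\phi$ close enough to the stated limit, both $v_\pm/V$ lie in $[1-\epsilon,1+\epsilon]$ with probability one. Thus $y\to\infty$ is always taken first.

Several earlier works treat related random media. Fisher waves have a finite speed when the random growth rate is bounded [7,8], and the same holds for ignition fronts with bounded reaction rates [9,10]. Poisson point sources violate these hypotheses. Recent simulations find that quenched disorder speeds up Fisher fronts, and leave the role of rare regions open [11]. Flames among random point sources have been simulated [12], and Missel and Dahmen [13] used first-passage percolation to estimate how fast a population hops between random oases. We know of no earlier proof of the Poisson entries in Table 1.

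| Sources | Regime | Lattice | Poisson |
|---|---|---|---|
| $n=1$, $M=1$ | every $\phi$ | finite speed [6] | $\dfrac{y}{T(y)}\sim\dfrac{a}{4C_{\rm th}}\dfrac{\ln y}{\ln\ln y}$ |
| $1<n<\infty$, $M=1$ | $\phi\to\infty$ | $\dfrac{n}{n-1}\dfrac{4D\ln\phi}{d}$ | $\dfrac{n}{n-1}\dfrac{2D\ln\phi}{d}$ |
| $n=\infty$ | $\phi\to0$ | $v_c$ | $v_c$ |
| $n=\infty$ | $\phi\to\infty$ | $\dfrac{4D\ln\phi}{d}$ | $\dfrac{4D\ln\phi}{\mu_Nd}$ |

**Table 1. Summary of wave speeds.** The constants $\mu_N$ are defined in eq. (17).

With $D=1$, the heat kernel is $p(r,t)=(4\pi t)^{-M/2}e^{-r^2/4t}$. A unit source that has emitted for a time $t$ produces the concentration

$$
G(r,t)=\int_0^tp(r,s)\,ds=r^{2-M}h_M\!\left(\frac{r^2}{4t}\right),\qquad h_M(u)=\frac{1}{4\pi^{M/2}}\int_u^\infty s^{M/2-2}e^{-s}ds, \tag{4}
$$

and we set $G=0$ for $t\le0$. Note that $h_M(u)\le e^{-u}$ for $u\ge1$ and that $\ln h_M(u)\sim-u$ at large $u$. For $M=1$,

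$$
\int_0^\infty p(x,s)e^{-\kappa^2s}ds=\frac{e^{-\kappa|x|}}{2\kappa}. \tag{5}
$$

We use three standard tools for Poisson sources of density $\lambda$ [14]. They are Campbell's formula $\langle e^{\sum_j\zeta(\mathbf r_j)}\rangle=e^{\lambda\int(e^\zeta-1)}$, the Chernoff bounds that follow from it, and Mecke's formula, by which conditioning on a source at a given point leaves the others Poisson distributed. The letter $C$ denotes a constant that may change from line to line.

## Disordered model solutions in one dimension

### Acceleration for $n=1$

An isolated source with $n=1$ amplifies a small concentration at the rate $a^2/4DC_{\rm th}^2$. This leads to the speed $a/2C_{\rm th}$ on a sparse lattice [6]; the analogous speed is known for branching Brownian motion with one catalyst [15]. The nearest-neighbor approximation predicts this speed for every distribution of spacings.

But $k$ nearly coincident sources act like one source of strength $ka$, and should transmit the wave $k$ times faster. They must fit within a length of order $1/k$, which has probability of roughly $k^{-2k}$. The largest such cluster within a distance $y$ therefore has about

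$$m=\frac{\ln y}{2\ln\ln y}$$

members. Clusters of this kind are familiar from the spectral tails of random attractive potentials [16], and spreading through rare peaks occurs for branching walks in heavy-tailed environments [17].

We now prove that this estimate is sharp. **For Poisson sources and every $\phi>0$, with probability one,**

$$
\lim_{y\to\infty}\ \frac{y}{T(y)}\,\frac{\ln\ln y}{\ln y}=\frac{a}{4C_{\rm th}}. \tag{6}
$$

We measure concentration in units of $C_{\rm th}$, length in units of $2DC_{\rm th}/a$ and speed in units of $a/2C_{\rm th}$. The source density is then $\nu=2/\phi$, and

$$
c(x,t)=2\sum_j\int_0^tp(x-x_j,s)\,f_1\big(c(x_j,t-s)\big)\,ds, \tag{7}
$$

with $f_1$ replaced by 1 for seeds. We must show that $T(y)\sim y/m$.

**The wave is at least this fast.** Fix $0<\epsilon\le1/6$. A *$k$-cluster* is a closed interval of length $\epsilon/k$ in $x>0$ that contains at least $k$ sources. Let $u(t)$ be the minimum of $c$ over it, and put $\kappa=(1-3\epsilon)k\ge1/2$. Since $f_1(c)\ge(1-\epsilon)\min(c,\epsilon)$,

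$$
u(t)\ge\int_0^tK(s)\min[u(t-s),\epsilon]\,ds,\qquad K(s)=2k(1-\epsilon)\,p(\epsilon/k,s). \tag{8}
$$

By eq. (5), $\int_0^\infty Ke^{-\kappa^2s}ds\ge(1-\epsilon)^2/(1-3\epsilon)\ge1+\epsilon$. The range $s>s_0$ contributes at most $2\,{\rm erfc}(\sqrt{s_0}/2)$. We can therefore choose $s_0$, depending only on $\epsilon$, so that $\int_0^{s_0}Ke^{-\kappa^2s}ds>1$.

Suppose that $u\ge\eta$ for all $t\ge t_1$, where $0<\eta\le\epsilon$. We claim that for $t\ge t_1$,

$$u(t)\ge U(t)=\min\big[\epsilon,\ \eta e^{\kappa^2(t-t_1-s_0)}\big].$$

This is immediate up to $t_1+s_0$. If it holds up to some $t\ge t_1+s_0$, then eq. (8) and $U(t-s)\ge e^{-\kappa^2s}U(t)$ give $u(t)>U(t)$. By continuity the inequality can never fail.

Now let a source within distance $r$ of every point of the cluster emit with $f_1\ge f_1(\epsilon)$ from time $t_0$ on. Keeping only $r/2\kappa\le s\le r/2\kappa+1$ in eq. (7), we may take

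$$t_1=t_0+\frac r{2\kappa}+1,\qquad \eta=\frac{2f_1(\epsilon)\,e^{-\kappa r/2}}{\sqrt{4\pi(r+1)}}.$$

Hence $u\ge\epsilon$ at all times after

$$
t_0+r/\kappa+C\ln(2+r), \tag{9}
$$

where $C$ depends only on $\epsilon$.

We apply eq. (9) once, from the last seed to a $k$-cluster in $[y-\Lambda,y]$. We then apply it with $k=1$ to each remaining spacing $\Delta$, at a cost of at most $C(1+\Delta)$ each. Finally, by eq. (4), the last source before $y$, at distance $\Delta_y$, raises $c(y)$ to 1 within a time $C(1+\Delta_y^2)$. If $[y-\Lambda,y]$ contains $\mathcal N$ sources, then

$$
T(y)\le\frac{y}{(1-3\epsilon)k}+C\big(\ln y+\Lambda+\mathcal N+\Delta_y^2\big). \tag{10}
$$

Appendix A shows that for all large $y$ we can take $k=(1-\epsilon+o(1))m$ while the second term is $o(y/m)$. Letting $\epsilon\to0$ gives $\limsup mT(y)/y\le1$.

**The wave is no faster.** Define $S_q(x)=\sum_je^{-q|x-x_j|}$. We claim that for any $0<q<\kappa$,

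$$
\max_{0\le x\le2y}S_q(x)<\kappa\quad\Longrightarrow\quad T(y)\ge\frac{(\kappa-q)\,y}{\kappa^2}. \tag{11}
$$

Let $W(x,t)=\exp[\kappa^2t-(\kappa-q)\max(y-|x-y|,0)]$, and let $Q$ be the maximum of $c/W$ over $0\le x\le 2y$ and any finite time range. Inside this interval $f_1(c)\le c\le QW$. Outside it, and at the seeds, the emission factor is at most $1\le W$. Moreover,

$$W(x_j,t-s)\le W(x,t)\,e^{-\kappa^2s+(\kappa-q)|x-x_j|}.$$

Equations (5) and (7) then give $c\le\max(1,Q)\,WS_q/\kappa$, which forces $Q<1$. Setting $x=y$ proves eq. (11).

Appendix A shows that $S_{\epsilon m}<(1+3\epsilon)m$ throughout $[0,2y]$ for all large $y$. Taking $q=\epsilon m$ and $\kappa=(1+3\epsilon)m$, and letting $\epsilon\to0$, completes the proof of eq. (6).

The same two bounds cover other kinds of disorder. Let the spacings be independent and identically distributed with finite variance, and let $b$ be the lower edge of their support. If $b=0$, then $v_-=\infty$. If $b>0$, then in the original units (Appendix A)

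$$
\frac{V_b}{14}\le v_-\le v_+\le10\,V_b,\qquad V_b=\max\left(\frac{a}{2C_{\rm th}},\sqrt{\frac{aD}{2bC_{\rm th}}}\right). \tag{12}
$$

Up to constants, the speed is fixed by the closest possible packing, whatever the mean spacing.

### Finite speeds for $1<n<\infty$

For $n>1$, a source amplifies a weak signal only slowly [6]. It can nevertheless ignite itself from well below $C_{\rm th}$ when $\phi$ is large, and this changes the speed at leading order. **For lattice and Poisson sources, $0<v_-\le v_+<\infty$ at every $\phi$, and**

$$
\phi\to\infty:\qquad v\simeq\frac{n}{n-1}\,\frac{4D\ln\phi}{d}\,\frac{d^2}{\langle\Delta^2\rangle}. \tag{13}
$$

Here $\langle\Delta^2\rangle/d^2$ is 1 on a lattice and 2 for Poisson sources. Reference [6] obtained speeds for these $n$ numerically.

We set $d=D=C_{\rm th}=1$, so that $a=\phi$, and define $Z=n\ln\phi/(n-1)$. A source whose concentration stays above $u\le1$ emits at a rate of at least $\phi u^n/2$. Since $G(0,t)=\sqrt{t/\pi}$, its concentration stays above $2u$ after a further time $16\pi/[\phi^2u^{2(n-1)}]$. Fix a small $\epsilon>0$ and start from

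$$c_*=\phi^{-(1-\epsilon)/(n-1)}=\phi\,e^{-Z(1-\epsilon/n)}.$$

The doubling times form a geometric series, and the source reaches $c=1$ in a time $O(\phi^{-2\epsilon})$.

From then on it emits at a rate of at least $\phi/2$. Let the next source lie at distance $\Delta$, and put $r=\max(\Delta,\epsilon)$. After a time $r^2/[4Z(1-2\epsilon)]$, the concentration there is at least $(\phi\epsilon/2)\,h_1(Z(1-2\epsilon))$. For large $\phi$ this exceeds $c_*$, uniformly in $\Delta$. The final step to the point $y$ takes a time $o(y)$, so the law of large numbers gives

$$\frac1{v_-}\le\frac{\langle\max(\Delta,\epsilon)^2\rangle}{4Z(1-2\epsilon)}+O(\phi^{-2\epsilon}).$$

This is the lower bound in eq. (13). At any $\phi$, diffusion alone completes each hop within a time $C(1+\Delta^2)$, so $v_->0$. The upper bound, which must exclude the cluster mechanism found for $n=1$, is proved in Appendix B.

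## Threshold model solutions in all dimensions

We now take $n=\infty$ in any of the five geometries.

### Lattice solutions

In units $d=D=1$, the speed of a plane wave along a lattice axis solves [6]

$$
\chi\phi\sum_{\mathbf k\in\mathbb Z^N,\ k_1\ge1}G(|\mathbf k|,k_1/v_{\rm lat})=1. \tag{14}
$$

It is positive and increases with $\phi$. For large $v_{\rm lat}$, eq. (4) places the sum between $h_M(v_{\rm lat}/4)$ and $Ce^{-v_{\rm lat}/4}$. Hence $v_{\rm lat}\simeq4D\ln\phi/d$ as $\phi\to\infty$.

For $\phi\to0$ we measure length in units of $D/v_c$. The left side of eq. (14) then becomes a Riemann sum for

$$
I(s)=\alpha\int G(|\mathbf r|,s\,\mathbf e\cdot\mathbf r)\,d^Nr=s^{N+2-M} \tag{15}
$$

at $s=v_c/v_{\rm lat}$. Here $\mathbf e$ is a unit vector, $\alpha=1$ for $M=N$, and $\alpha=\pi$ for $M=N+1$. Thus $v_{\rm lat}\simeq v_c$.

### Effects of disorder

At large $\phi$, a single source triggers another at distance $r$ after a time close to $r^2/(4D\ln\phi)$. This suggests that the signal follows the route with the smallest sum of squared hop lengths. For Poisson points of unit density, define

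$$
\Pi(\mathbf r,\mathbf r')=\inf\sum_k|\mathbf r_{j_{k+1}}-\mathbf r_{j_k}|^2, \tag{16}
$$

where the infimum is over finite chains of sources from $\mathbf r$ to $\mathbf r'$.

This is the Euclidean first-passage percolation of Howard and Newman. For $N\ge2$, their shape theorem [18] provides a constant $0<\mu_N<\infty$ such that, with probability one,

$$
\Pi(\mathbf r_0,\mathbf r_j)/|\mathbf r_j|\to\mu_N\quad\text{as }|\mathbf r_j|\to\infty, \tag{17}
$$

where $\mathbf r_0$ is the source nearest the origin. For $N=1$, the law of large numbers gives eq. (17) with $\mu_1=2$.

This picture is not yet a derivation. At any finite $\phi$, dense regions act collectively and beat the pairwise hopping time. For $M=3$, some voids cannot be crossed by a single source at all. Appendices C and D control both effects and also treat the collective limit. **For Poisson sources in all five geometries,**

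$$
\phi\to0:\quad v\simeq v_c,\qquad\qquad\phi\to\infty:\quad v\simeq\frac{4D\ln\phi}{\mu_Nd}. \tag{18}
$$

The ratio $v/v_{\rm lat}$ therefore tends to 1 in one limit and to $1/\mu_N$ in the other. The latter depends on the dimension occupied by the sources but not on $M$. For $(N,M)=(1,2)$, it confirms the factor of $1/2$ predicted by the nearest-neighbor approximation [6].

Intermediate values of $\phi$ are also controlled. On any compact range of $\phi$, eq. (C2) bounds $v_-$ away from zero. Firing times decrease with $a$, so the large-$\phi$ bound of Appendix D bounds $v_+$ on that range. Hence there is a constant $C$ such that, **for every $\phi$, with probability one,**

$$
v_{\rm lat}/C\le v_-\le v_+\le C\,v_{\rm lat}. \tag{19}
$$

Finally, Appendix E gives

$$
0.63<1/\mu_2<1.47,\qquad 0.61<1/\mu_3<1.20. \tag{20}
$$

In the non-collective limit, disorder thus changes the speed by a strictly smaller factor in a plane or a volume than on a line. This agrees with the trend in the simulations of Ref. [6].

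## Discussion

Whether a lattice can stand in for a random medium depends on how the sources respond to weak signals. For threshold sources it can, up to bounded factors, and eq. (18) identifies those factors in both limits. For linearly responding sources it cannot, even when $\phi$ is small. The limit $y\to\infty$ then gives a different answer from both the continuum theory and the nearest-neighbor theory.

The acceleration is slow and easy to miss. At large $\phi$, a chain with far fewer than $\phi$ sources typically contains no 2-cluster. The effect also relies on exponentially small concentrations, so we expect a finite molecule number [19] to limit it.

Several questions remain open. We have not shown that $v_-=v_+$ at fixed $\phi$, and we give no rates of convergence for our limits. We have not treated the disordered collective limit for $1<n<\infty$. The values of $\mu_2$ and $\mu_3$ are only bounded here, and they decide whether disorder helps or hinders a non-collective wave.

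## Appendices

### Appendix A: Cluster statistics

**Large clusters occur.** Let $k=\lfloor(1-\epsilon)m\rfloor$ and $\Lambda=y/\ln^2y$, and note that $2m\ln m\sim\ln y$. A given interval of length $\epsilon/k$ is a $k$-cluster with probability at least

$$e^{-\nu}(\nu\epsilon/k^2)^k=y^{-1+\epsilon+o(1)}.$$

The range $[y-\Lambda,y]$ holds at least $\Lambda$ disjoint such intervals, so it contains no $k$-cluster with probability at most $\exp(-y^{\epsilon+o(1)})$. This is summable over integer $y$. By the Borel–Cantelli lemma, a cluster is present for all large integer $y$, and other $y$ follow by rounding down. The same lemma gives $\mathcal N=O(\Lambda)$ and $\Delta_y=O(\ln y)$. The second term of eq. (10) is therefore $o(y/m)$.

**Larger clusters do not.** Convexity gives $e^{\theta w}-1\le w(e^\theta-1)$ for $0\le w\le1$. Campbell's formula then yields $\langle e^{\theta S_q}\rangle\le\exp(2\nu e^\theta/q)$. Choosing $e^\theta=qs/2\nu>1$,

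$$\mathbb P[S_q(x)\ge s]\le(2e\nu/qs)^s.$$

For $q=\epsilon m$ and $s=(1+\epsilon)m$, this is $y^{-1-\epsilon+o(1)}$.

Cover $[0,4y]$ with a grid of spacing $\epsilon/q$, which has $O(ym)$ points. Between grid points $S_q$ changes by a factor of at most $e^\epsilon$, and $(1+\epsilon)e^\epsilon<1+3\epsilon$. Hence $S_q<(1+3\epsilon)m$ on $[0,4y]$, except with probability $y^{-\epsilon+o(1)}$. This is summable along $y=2^i$. Intermediate $y$ follow because $m$ increases with $y$ and $S_q$ decreases with $q$.

**General spacings.** We keep the units of eq. (7) and take $\epsilon=1/6$. If $k$-clusters have positive probability, the ergodic theorem places one within $o(y)$ of $y$. Finite variance gives $\Delta_y^2=o(y)$, so eq. (10) yields $v_-\ge k/2$. For $b=0$ this holds for every $k$.

For $b>0$, put $B=\max(1,b^{-1/2})$, which is $V_b$ in these units. Runs of spacings below $2b$ provide clusters with $k=\max(1,\lfloor(12b)^{-1/2}\rfloor)\ge B/7$. Conversely, $S_q\le2+2/(qb)$ everywhere, so eq. (11) applies with $\kappa=2q=5B$. These two facts give eq. (12).

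### Appendix B: Upper bound on the speed for $1<n<\infty$

We give each source an auxiliary threshold that is lower where sources are crowded. Below these thresholds, no cluster can amplify the signal quickly.

Take $d=D=C_{\rm th}=1$ and $\phi>1$, and define

$$H_j=\sum_ie^{-|x_i-x_j|}\ge1,\qquad\vartheta_j=(12\phi H_j)^{-1/(n-1)}<1.$$

Let $t_j$ be the first time at which $c(x_j,t)=\vartheta_j$, with $t_j=0$ for seeds. Source $j$ emits at a rate of at most $c(x_j,t)/(12H_j)$ before $t_j$, and at most $\phi$ afterwards. Therefore

$$
c\le\mathcal Lc+\phi\sum_iG(|x-x_i|,t-t_i),\qquad \mathcal Lw=\sum_j\frac1{12H_j}\int_0^tp(x-x_j,s)\,w(x_j,t-s)\,ds. \tag{B1}
$$

Within any unit interval $\sum_j1/H_j\le e$, and summing over intervals gives $\sum_je^{-|x-x_j|}/H_j<12$. Suppose that $w=e^{\kappa^2t+\psi(x)}$, where $\kappa\ge1$ and $\psi$ has Lipschitz constant at most $\kappa-1$. Equation (5) then gives $\mathcal Lw\le w/2$.

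Since emission rates are bounded, $c\le Ce^{4t+|x|}$, and so $\mathcal L^kc\to0$. We may thus iterate eq. (B1) to obtain $c\le\phi\sum_iE_i$, where $E_i=\sum_{k\ge0}\mathcal L^kG(|x-x_i|,t-t_i)$. This function vanishes for $t\le t_i$. From $G(r,t)\le e^{\kappa^2t-\kappa r}/2\kappa$ we find

$$E_i\le e^{\kappa^2(t-t_i)-(\kappa-1)|x-x_i|}\qquad\text{for every }\kappa\ge1.$$

Now evaluate $c$ at $(x_j,t_j)$ for a source that is not a seed. The weights $e^{-|x_i-x_j|}/H_j$ sum to one. Hence some source $i$, at distance $r$ and with $t_i<t_j$, satisfies $\phi E_i\ge\vartheta_je^{-r}/H_j$. Taking logarithms,

$$\kappa^2(t_j-t_i)\ge(\kappa-2)r-Z-L_j,\qquad L_j=\frac{n\ln H_j+\ln12}{n-1}.$$

This also holds for $0<\kappa<1$, where the right side is negative. Fix $A>0$ and choose $\kappa=2Z/\min(r,A)$. Then

$$
4Z(t_j-t_i)\ge\Big(1-\frac{2A}Z\Big)\,r\min(r,A)-\frac{A^2L_j}{Z}. \tag{B2}
$$

Repeating this step from $i$ produces a chain of distinct sources. For each hop, $r\min(r,A)$ is at least the sum of $\Delta\min(\Delta,A)$ over the spacings crossed. Define

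$$\beta=\Big(1-\frac{2A}Z\Big)\langle\Delta\min(\Delta,A)\rangle-\frac{A^2\langle L\rangle}{Z}.$$

The mean $\langle L\rangle$ is finite and independent of $\phi$, so $\beta>0$ for large $\phi$.

We sum eq. (B2) along the chain and apply the ergodic theorem. An infinite chain would reach arbitrarily large $x$ and force $t_j=\infty$, contradicting $v_->0$. The chain therefore ends at a seed. It crosses every spacing up to its rightmost point $x_+\ge x_j$ and uses each $L_i$ at most once. Hence $4Zt_j\ge(\beta-o(1))x_+$ as $x_j\to\infty$.

By the maximum principle, $T(y)$ is at least the smaller $t_j$ of the two sources adjacent to $y$. Thus $v_+\le4Z/\beta$. Letting $\phi\to\infty$ and then $A\to\infty$ completes the proof of eq. (13). We used $\phi$ only in upper bounds on emission rates, so we may replace it by any larger value. This shows that $v_+<\infty$ for every $\phi$.

### Appendix C: Lower bound on the speed for $n=\infty$

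We scale the two limits so that the threshold and the rod radius equal one. The sources have density $\lambda\ge1$, and source $i$ contributes $g(r,t-T_i)$ at distance $r$.

- For $\phi\to\infty$, the units are $d$ and $d^2/(4Dz)$, with $z=\ln\phi$. Then $\lambda=1$ and $g=\chi e^zr^{2-M}h_M(zr^2/t)$. Thus $g\to\infty$ for $t>r^2$ and $g\to0$ for $t<r^2$. We put $\sigma=\mu_N$.
- For $\phi\to0$, the units are $D/v_c$ and $D/v_c^2$. Then $\lambda\to\infty$ and $g=\alpha G/\lambda$. We put $\sigma=1$.

In both cases eq. (18) reads $v\simeq1/\sigma$. By eq. (4), there are positive constants $K_1,K_2,\gamma,r_0$, independent of $\phi$ near the limit, such that

$$
g(r,t)\ge\frac{K_1}{\lambda r}\quad(r\ge1,\ t\ge2r^2),\qquad g(r/2,\sigma r)\le\frac{K_2}{\lambda}e^{-2\gamma r}\quad(r\ge r_0). \tag{C1}
$$

Suppose that only the rod sources with $x\le0$ are seeds, and let $\xi_\ell$ be the time needed to fire all rod sources with $x\le\ell$. By monotonicity, $T(k\ell)$ is at most a sum of $k$ translates of $\xi_\ell$. The ergodic theorem then gives $1/v_-\le\langle\xi_\ell\rangle/\ell$.

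**Voids.** For $R\ge1$, consider the rod segments $-2^{i+1}R<x\le-2^iR$, with $i=0,\dots,J-1$. Segment $i$ holds at least $\lambda2^iR/2$ seeds, except with probability at most $e^{-\lambda R/8}$. It lies within $4\cdot2^iR$ of every point of the ball $|\mathbf r|\le R$. By eq. (C1), each segment contributes at least $K_1/8$ throughout that ball by the time $8\cdot4^JR^2$. Fixing $J>8/K_1$, we obtain

$$
\mathbb P\big[\text{some source with }|\mathbf r_j|\le R\text{ has }T_j>CR^2\big]\le Je^{-\lambda R/8}. \tag{C2}
$$

For fixed $\ell$, the times $\xi_\ell$ are therefore uniformly integrable as $\phi$ approaches its limit. With the rod radius and $D$ set to one, the first bound in eq. (C1) also holds uniformly on compact ranges of $\phi$. So does eq. (C2), as needed for eq. (19).

**Non-collective limit.** Any fixed hop of length $r$ takes at most $r^2+o(1)$. Hence $\limsup_{\phi\to\infty}\xi_\ell\le\Pi_\ell$, where $\Pi_\ell$ is the largest value of $\Pi$ from the last seed to a rod source with $0<x\le\ell$. Uniform integrability gives $\limsup\langle\xi_\ell\rangle\le\langle\Pi_\ell\rangle$.

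By eq. (17), $\Pi_\ell/\ell\to\mu_N$. The route through consecutive rod sources shows that $\langle\Pi_\ell^2\rangle=O(\ell^2)$. Thus $\langle\Pi_\ell\rangle/\ell\to\mu_N$ as well, which is the required bound.

**Collective limit.** Fix $s>1$. Since $I(s)>1$, there is a $\delta>0$ such that

$$\alpha\int_{\Omega}G(|\mathbf r|,s\,\mathbf e\cdot\mathbf r-\delta)\,d^Nr>1,\qquad\Omega=\{\mathbf e\cdot\mathbf r\ge2\delta,\ |\mathbf r|\le1/\delta\}.$$

Put $R=\max(1,s/2\delta^3)$. For $|\mathbf r_j|\ge R$, $\mathbf e=\mathbf r_j/|\mathbf r_j|$ and $\mathbf r\in\Omega$, we have

$$s(|\mathbf r_j|-|\mathbf r_j-\mathbf r|)\ge s\,\mathbf e\cdot\mathbf r-\delta>0.$$

The sum of $g(|\mathbf r|,s\,\mathbf e\cdot\mathbf r-\delta)$ over sources at $\mathbf r_j-\mathbf r$, with $\mathbf r\in\Omega$, has mean above one and terms of size $O(1/\lambda)$. It exceeds one except with probability $e^{-\lambda/C}$. By Mecke's formula, with probability tending to one, this holds for all sources with $R\le|\mathbf r_j|\le\ell+1$.

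Induction on $|\mathbf r_j|$, started by eq. (C2), now gives $T_j\le CR^2+s|\mathbf r_j|$ for all these sources. Hence $\limsup\langle\xi_\ell\rangle\le CR^2+s(\ell+1)$. We finish by letting $\ell\to\infty$ and then $s\to1$.

### Appendix D: Upper bound on the speed for $n=\infty$

We show that most regions delay the signal by the expected amount, and that no route can gain much from the others. The last step follows the block arguments of first-passage percolation [20]. We keep the units of Appendix C and write $r_{ij}=|\mathbf r_i-\mathbf r_j|$.

**Good sites.** Fix a small $\epsilon>0$, take $\ell$ large, and lay down a cubic grid of spacing $\epsilon\ell/\sqrt N$. For a grid site $\mathbf u$, write $s_i=|\mathbf r_i-\mathbf u|$. Call $\mathbf u$ *good* if there exist numbers $\tau_i\le0$, one for each source with $s_i\le2\ell$, such that

$$
\tau_i\ge-2\epsilon\sigma\ell\quad(s_i\le\epsilon\ell),\qquad\tau_i\le-(1-\epsilon)\sigma s_i\quad(s_i\ge\ell), \tag{D1}
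$$

$$
\sum_{i\ne j,\ s_i\le2\ell}g(r_{ij},\tau_j-\tau_i)\le1-\epsilon/2\qquad(s_j<\ell). \tag{D2}
$$

This property depends only on the sources within $2\ell$ of $\mathbf u$. We claim that its failure probability $p_{\rm bad}$ is arbitrarily small if $\ell$ is large and $\phi$ is then taken close enough to its limit.

For $\phi\to\infty$, choose $\tau_i=-(1-\epsilon/2)\Pi(\mathbf r_{\mathbf u},\mathbf r_i)$, where $\mathbf r_{\mathbf u}$ is the source nearest $\mathbf u$. By eq. (17), eq. (D1) holds with probability tending to one as $\ell\to\infty$. The triangle inequality gives $\tau_j-\tau_i\le(1-\epsilon/2)r_{ij}^2$. Each of the finitely many terms in eq. (D2) therefore tends to zero.

For $\phi\to0$, let $\psi_i=(s_i^2+\epsilon^2\ell^2)^{1/2}$ and choose $\tau_i=-(1-\epsilon)\lceil\ell\psi_i\rceil/\ell$. Equation (D1) holds for large $\ell$. With $\mathbf r=\mathbf r_i-\mathbf r_j$ and $\mathbf e$ the direction of $\mathbf r_j-\mathbf u$,

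$$\frac{\tau_j-\tau_i}{1-\epsilon}\le\min\Big[|\mathbf r|,\ \max(\mathbf e\cdot\mathbf r,0)+\frac{|\mathbf r|^2}{2\epsilon\ell}\Big]+\frac1\ell.$$

The function $G(|\mathbf r|,|\mathbf r|+1)$ is integrable because $M\le N+1$. By dominated convergence and $I(1-\epsilon)\le1-\epsilon$, the sum in eq. (D2) has mean at most $1-3\epsilon/4$ for large $\ell$, uniformly in $\mathbf r_j$.

The rounding in $\tau_i$ deals with the singularity of $G$. Put $\rho=\lambda^{-3/4}$ for $N\ge2$ and $\rho=\lambda^{-2}$ for $N=1$. Two sources closer than $\rho$ have equal $\tau$, and so contribute nothing, unless they straddle one of finitely many spheres. The expected number of straddling pairs is $O(\lambda^2\rho^{N+1})\to0$.

All terms with $r_{ij}\ge\rho$ are $O(\lambda^{-1/4})$. Their sum therefore exceeds $1-\epsilon/2$ with probability at most $\exp(-\lambda^{1/4}/C)$. Summing over the $O(\lambda)$ expected sources $j$ by Mecke's formula proves the claim.

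**Distant sources.** Define

$$F_{\mathbf u}=\frac{4K_2}{\epsilon\lambda}\sum_{s_i>2\ell}e^{-\gamma s_i},\qquad R_{\mathbf u}=2\ell+F_{\mathbf u}/\gamma.$$

For $s_j<\ell$ and $R\ge2\ell$, eq. (C1) gives

$$
\sum_{s_i>R}g(r_{ij},\sigma s_i)\le\frac\epsilon4F_{\mathbf u}e^{-\gamma R}. \tag{D3}
$$

This is at most $\epsilon/4$ for $R=R_{\mathbf u}$, and also for $R=2\ell$ when $F_{\mathbf u}\le1$. Set $Y_{\mathbf u}=0$ if $\mathbf u$ is good and $F_{\mathbf u}\le1$, and $Y_{\mathbf u}=R_{\mathbf u}$ otherwise.

**One step back in time.** Consider any finite subsystem; eqs. (D2) and (D3) remain true when sources are removed. Let $j$ be a source that fires, and suppose that its nearest site $\mathbf u$ has $x$ coordinate above $\ell$. We claim that some source $i$ with $s_i\ge\ell$ and $T_i<T_j$ satisfies

$$
T_j-T_i\ge\sigma\big[(1-3\epsilon)s_i-Y_{\mathbf u}\big]. \tag{D4}
$$

If $Y_{\mathbf u}=0$, put $\tau_i=-\sigma s_i$ for $s_i>2\ell$, and let $t_*=\min_{s_i\ge\ell}(T_i-\tau_i)$. Then $T_k\ge t_*+\tau_k$ for every source $k$. Otherwise, take the violator $k$ that fires first. It has $s_k<\ell$, so it is not a seed. Every earlier source $i$ obeys $T_k-T_i<\tau_k-\tau_i$. Equations (D2) and (D3) then bound the concentration at $k$ by $1-\epsilon/4$ at its firing time, a contradiction. For the source $i$ that attains $t_*$ we thus have $T_j-T_i\ge\tau_j-\tau_i$, and eq. (D1) gives eq. (D4).

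If $Y_{\mathbf u}=R_{\mathbf u}$, let $k$ be the first source with $s_k<\ell$ to fire. Any source with $\ell\le s_i\le R_{\mathbf u}$ that fired before $k$ satisfies eq. (D4). If there is none, $k$ was triggered entirely from beyond $R_{\mathbf u}$. Equation (D3) then requires $T_k-T_i>\sigma s_i$ for some such $i$. This proves the claim.

We iterate eq. (D4) until the nearest site has $x\le\ell$. The process terminates because firing times strictly decrease. Erasing loops leaves distinct sites $\mathbf u_0,\mathbf u_1,\dots$, with steps of length $d_k\ge\ell/2$. Their total length $L=\sum_kd_k$ is at least $x_0-\ell$, where $x_0$ is the $x$ coordinate of $\mathbf u_0$. Each retained step has $s_i\ge(1-\epsilon)d_k$, and the erased steps took positive time. Hence

$$
T_j\ge\sigma\Big[(1-4\epsilon)L-\sum_kY_{\mathbf u_k}\Big], \tag{D5}
$$

where the sum runs over the starting sites of the steps.

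**Counting routes.** Choose $\theta$ so large that $\sum2e^{-\theta\epsilon|\mathbf u|/2\ell}\le1/2$, the sum being over grid vectors with $|\mathbf u|\ge\ell/2$. This choice depends on $\epsilon$ but not on $\ell$. For large $\ell$ and $\phi$ close to its limit, every finite set $\mathcal A$ of sites satisfies

$$
\Big\langle\exp\Big(\frac\theta\ell\sum_{\mathbf u\in\mathcal A}Y_{\mathbf u}\Big)\Big\rangle\le2^{|\mathcal A|}. \tag{D6}
$$

To see this, note that $Y_{\mathbf u}\le2\ell\,\mathbf 1[\mathbf u\text{ not good}]+3\ell F_{\mathbf u}$ once $\ell\ge1/\gamma$. By the Cauchy–Schwarz inequality, it suffices to treat the two terms separately with $\theta$ doubled.

For the first term, split the grid into $Q=Q(\epsilon)$ classes whose sites are more than $4\ell$ apart, and so independent. Hölder's inequality gives the bound $(1+p_{\rm bad}e^{4\theta Q})^{|\mathcal A|}$, which is at most $2^{|\mathcal A|}$ for small $p_{\rm bad}$.

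For the second term, $6\theta\sum_{\mathcal A}F_{\mathbf u}$ has the form $\sum_i\zeta(\mathbf r_i)/\lambda$. Both $\sup\zeta$ and $|\mathcal A|^{-1}\int\zeta$ tend to zero as $\ell\to\infty$, uniformly in $\mathcal A$. Campbell's formula gives the bound $\exp(2\int\zeta)\le2^{|\mathcal A|}$.

By eq. (D6) and Markov's inequality, a given route has $\sum_kY_{\mathbf u_k}>\epsilon L$ with probability at most

$$e^{-\theta\epsilon L/2\ell}\prod_k2e^{-\theta\epsilon d_k/2\ell}.$$

The sum over all routes from $\mathbf u_0$ is at most $e^{-\theta\epsilon(x_0-\ell)/2\ell}$. This is summable over the sites within any fixed distance of the positive $x$ axis. The Borel–Cantelli lemma and eq. (D5) therefore give $T_j\ge(1-5\epsilon)\sigma(x_0-\ell)$ for all sufficiently distant sources in a rod of any fixed radius.

The bound is uniform over finite subsystems, so it holds in the infinite system. Thus $1/v_+\ge(1-5\epsilon)\sigma$, which completes the proof of eq. (18).

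### Appendix E: Bounds on $\mu_N$

Both bounds use standard first-passage arguments.

For the upper bound, hop from each source to the first source ahead of it within a transverse distance $w$. The hops are independent, and the forward step is exponential with mean $1/A$, where $A$ is the cross-section searched. Hence $\mu_N\le2/A+A\langle r_\perp^2\rangle$.

For $N=2$ this equals $1/w+2w^3/3$, with minimum $\tfrac43\,2^{1/4}<1.586$. For $N=3$ it equals $2/A+A^2/2\pi$, with minimum $3(2\pi)^{-1/3}<1.626$.

For the lower bound, give each self-avoiding chain from the origin the weight $e^{\theta x-s\sum r^2}$, where $x$ is its final coordinate and the sum runs over its hops. By Mecke's formula, the mean total weight of chains with $k$ hops is

$$\big[(\pi/s)^{N/2}e^{\theta^2/4s}\big]^k.$$

This is summable over $k$ when $s=\pi e$ and $\theta^2<2N\pi e$. The weights are then bounded with probability one, so $\mu_N\ge\theta/s$. It follows that $\mu_N\ge\sqrt{2N/\pi e}$, which exceeds $0.684$ for $N=2$ and $0.838$ for $N=3$. These bounds give eq. (20).
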